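# The Form Factor of the Modular Group beyond the Saturation Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogomolny, Leyvraz and Schmit derived heuristically a formula for the two-point form factor of the modular domain and of its Dirichlet and Neumann billiards. We prove a smoothed form of it, with a power saving, for levels of momentum $T$ and periodic orbits of trace up to $T^{135/103-\delta}$. Saturation occurs at trace $T$, and the previous limit, due to Li and Sarnak, was $T^{122/121}$. Past saturation in our range, the smoothed number variance of all three spectra has the Poisson order of magnitude, and the two billiards have asymptotically equal variances.

## 1: Introduction

The geodesic flow on the modular domain is strongly chaotic, yet its energy levels appear to follow Poisson statistics. This has been traced to the large multiplicities in the length spectrum [2]. Bogomolny, Leyvraz and Schmit [1] made the explanation quantitative. By a heuristic Hardy–Littlewood method they expressed the form factor as a sum over rational numbers, weighted by squares of Kloosterman sums.

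Consider levels of momentum about $T$ and orbits of trace about $N$, that is, of length $2\log N$. When $N$ is much smaller than $T$, distinct lengths do not interfere and the form factor grows like $N/T$. The Poisson plateau can appear only for $N>T$, where it must come from cancellation between neighbouring traces.

Peter [3] proved the formula of [1] for the correlation of multiplicities at a fixed shift, but not its consequence for the levels. Luo and Sarnak [4] bounded the number variance from below, and Rudnick [5] evaluated its smoothed version in the diagonal range. Li and Sarnak [6] passed the saturation point, with a variance formula for $N\le T^{122/121}$ (we quote the range from [7]). Recently Jiang and Lau [7] and Xi [8] found the order of magnitude of moments of Kloosterman sums over the moduli, refining [9]. Jiang and Lau deduced that the variance has the Poisson order in the Li–Sarnak range. For larger $N$, the mean square bound of [10] loses a factor $(N/T)^{1/2}$.

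Here we prove the formula of [1], for the domain and for both billiards, in the range
$$N\le T^{135/103-\delta}.$$
The exponent past saturation thus increases from $1/121$ to $32/103$. The main new ingredient is a mean square approximation of the multiplicities by trigonometric polynomials. We also prove that the mixed term in the billiard form factor tends to zero, as predicted in [1]. We do not obtain the exact height of the plateau.

Section 2 fixes the notation and quotes the known results that we use. Section 3 contains the approximation of the multiplicities. The results are stated in Section 4 and proved in Sections 5 and 6. Section 7 lists what remains open. Three technical estimates are proved in Appendices A–C.

## 2: Basic Identities

We write $e(x)=e^{2\pi ix}$ and $\hat f(\xi)=\int f(x)e(-x\xi)\,dx$, and $S(m,n;c)$ is the Kloosterman sum. The number $\varepsilon>0$ is arbitrarily small and may change from line to line.

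Let $1/4+t_j^2$, $t_j>0$, be the cuspidal eigenvalues. There are $O(1+t)$ values $t_j$ in $[t,t+1]$. Put $a_j(+1)=1$, and let $a_j(-1)=\pm1$ be the parity of the eigenfunction. Fix a real $w\in C_c^\infty(0,\infty)$ and, for $\sigma=\pm1$, define
$$Z_\sigma(u)=\sum_j a_j(\sigma)\,w(t_j/T)\,e^{it_ju}.$$
The form factor of the modular domain is the local average of $|Z_+|^2$. For the Neumann and Dirichlet billiards, $Z_+$ is replaced by $\frac12(Z_+\pm Z_-)$.

The sign $\sigma$ is the determinant of the matrices on the geometric side, and we often suppress it. Let $\rho_m(n)$ count the roots of $y^2+ny+\sigma$ modulo $m$, and define $\kappa_c(n)$ by $\rho_m=\sum_{c\mid m}\kappa_c$. Both are multiplicative in the index. Orthogonality gives $\rho_m(n)=m^{-1}\sum_{l \bmod m}S(l,\sigma l;m)e(ln/m)$. As in [11], Selberg's identity $S(l,\sigma l;m)=\sum_{d\mid(l,m)}d\,S(l^2/d^2,\sigma;m/d)$ then yields
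$$\kappa_c(n)=\frac1c\sum_{l\bmod c}S(l^2,\sigma;c)\,e(ln/c).\tag{2.1}$$

For $n\ge3$ write $n^2-4\sigma=Dl^2$ with $D$ a fundamental discriminant. Zagier's series
$$\mathcal L_n(s)=\zeta(2s)\sum_c\kappa_c(n)c^{-s}$$
is $L(s,\chi_D)$ times a Dirichlet polynomial that is $O(l^\varepsilon)$ for $\Re s\ge1/2$ [11, §2]. The normalized multiplicity is $\alpha(n)=\mathcal L_n(1)\ll n^\varepsilon$. The corresponding length is
$$\ell(n)=2\log\frac{n+\sqrt{n^2-4\sigma}}2=2\log n+O(n^{-2}).$$

We use the trace formula for determinant $\pm1$ in the form given in [12]. Let $g\in C_c^\infty(\mathbb R)$ be even and zero on $[-2,2]$, and let $h(r)=\int g(v)e^{irv}dv$. Then
$$\sum_ja_j(\sigma)h(t_j)=2\sum_{n\ge3}\alpha(n)g(\ell(n))+2\sum_m\frac{\Lambda(m)}mg(2\log m)-h(i/2)+O\Big(\int|g|\Big).\tag{2.2}$$
If $k$ is even and $\hat k$ lies in a bounded set of smooth functions supported in $[-2,2]$, only boundedly many orbits enter the complete formula. It then gives, for $\tau\ge2$,
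$$\sum_ja_j(\sigma)k(t_j-\tau)=\frac{1+\sigma}{12}\,\tau\,\hat k(0)+O(\log\tau).\tag{2.3}$$

For a fraction $\eta=k/q$ in lowest terms, put
$$\beta_\sigma(\eta)=\frac{S(k,\sigma k;q)}{q^2\prod_{p\mid q}(1-p^{-2})},\qquad F_{\sigma\sigma'}(H)=H^2\sum_{\eta>0}\beta_\sigma(\eta)\beta_{\sigma'}(\eta)\,w(\pi\eta H)^2.$$
The formula of [1], averaged over the momentum with weight $w^2$, predicts that $T^{-2}Z_\sigma\overline{Z_{\sigma'}}$ has local average $F_{\sigma\sigma'}(e^{u/2}/T)$. The Poisson value of $F_{++}$ would be $\frac16\int y\,w(y)^2dy$.

Weil's bound gives $\beta(k/q)\ll q^{-3/2+\varepsilon}$. Only denominators $q\gg H$ occur in $F_{\sigma\sigma'}$, each with $O(q/H)$ numerators. Hence
$$F_{\sigma\sigma'}(H)\ll H(1+H)^{-1+\varepsilon}.\tag{2.4}$$

We need the following mean values over fundamental discriminants, for $X,Y\ge1$, due to Heath-Brown [13] and Jutila [14] respectively:
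$$\sum_{|D|\le X}|L(\tfrac12+it,\chi_D)|^4\ll (X(1+|t|))^{1+\varepsilon},\tag{2.5}$$
$$\sum_{|D|\le X}\int_{-Y}^Y|L(\tfrac12+it,\chi_D)|^2dt\ll(XY)^{1+\varepsilon}.\tag{2.6}$$
Finally, let $\theta\in[0,1/4]$ be such that all nonzero Laplace eigenvalues for all groups $\Gamma_0(q)$ are at least $1/4-\theta^2$. By Kim and Sarnak [15] we may take $\theta=7/64$.

## 3: Approximation of the Multiplicities

Fix a smooth $V_0$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set
$$\alpha_Q(n)=\zeta(2)\sum_c\frac{\kappa_c(n)}c\,V_0(c/Q).$$
In (2.1) write $l=kd$ and $c=qd$ with $(k,q)=1$. The sum $S(k^2d^2,\sigma;qd)$ equals $\mu(d)S(k,\sigma k;q)$ if $(d,q)=1$. Otherwise it vanishes, because $S(m,1;p^j)=0$ for $p\mid m$ and $j\ge2$. Therefore $\alpha_Q(n)=\sum_{\eta\bmod1}\beta_Q(\eta)e(\eta n)$, where
$$\beta_Q(k/q)=\frac{S(k,\sigma k;q)}{q^2}\,\zeta(2)\sum_{(d,q)=1}\frac{\mu(d)}{d^2}V_0(qd/Q).$$
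This coefficient vanishes for $q\ge2Q$, and
$$\beta_Q\ll q^{-3/2+\varepsilon},\qquad\beta_Q-\beta\ll q^{-3/2+\varepsilon}\min(1,q/Q).\tag{3.1}$$

**Proposition.** *For $N,Q\ge1$,*
$$\sum_{3\le n\le N}|\alpha(n)-\alpha_Q(n)|^2\ll N^\varepsilon\Big(\frac NQ+N^{1/2}\Big(\frac NQ\Big)^\theta\Big).$$
*On the Lindelöf hypothesis for quadratic characters the second term can be omitted.*

The proof uses the following estimate, which is established in Appendices A and B.

**Lemma 1.** *Let $P,K,C\ge1$ with $K\ll P$ and $P^2\ll C$. Let $\mathcal Q$ be a set of at most $P$ positive integers. Let the functions $\Omega_q$ be supported in a fixed compact subset of $(0,\infty)^2$, with derivatives of each order bounded uniformly. Then*
$$\sum_{q\in\mathcal Q}\Big|\sum_{c\equiv0\,(q)}\sum_k\Omega_q\Big(\frac cC,\frac kK\Big)\frac{S(k^2,\sigma;c)}c\Big|\ll C^\varepsilon PK^{1/2}\Big(\frac{C^2}{P^3K}\Big)^\theta.$$

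*Proof of the Proposition.* Put $V(x)=(V_0(x/2)-V_0(x))/x$, which is supported in $[1,4]$, and let $E_R(n)=\sum_c\kappa_c(n)V(c/R)$. The function $\mathcal L_n(s)/\zeta(2s)$ is holomorphic and of polynomial growth for $\Re s\ge1/2$. Mellin inversion therefore shows that $\alpha_Q(n)\to\alpha(n)$ as $Q\to\infty$, so
$$\alpha-\alpha_Q=\zeta(2)\sum_{R=Q,2Q,4Q,\dots}R^{-1}E_R.\tag{3.2}$$

*Large moduli.* For fixed $D$, the equation $n^2-Dl^2=4\sigma$ has $O(\log N)$ solutions with $3\le n\le N$. Cauchy's inequality and (2.5) give $\sum_{n\le N}|\mathcal L_n(\frac12+it)|^2\ll N^{3/2+\varepsilon}(1+|t|)$. Writing $E_R$ as a Mellin integral on $\Re s=1/2$, we obtain
$$\sum_{3\le n\le N}|E_R(n)|^2\ll N^{3/2+\varepsilon}R.\tag{3.3}$$
On the Lindelöf hypothesis the right side becomes $N^{1+\varepsilon}R$, which gives the conditional statement.

We use (3.3) for $R>N$. By (3.2) and Minkowski's inequality, it remains to prove that for $R\le N$
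$$\sum_{|n|\le N}|E_R(n)|^2\ll N^\varepsilon\big(NR+N^{1/2}R^2(N/R)^\theta\big).\tag{3.4}$$

*Removal of common factors.* A monic quadratic has at most $2p^{\lfloor j/2\rfloor}$ roots modulo $p^j$. Since $\kappa_{p^j}=\rho_{p^j}-\rho_{p^{j-1}}$, it follows that
$$B_{p^j}:=4j^2p^{\lfloor j/2\rfloor}(\rho_{p^j}+\rho_{p^{j-1}})\ge2j^2\kappa_{p^j}^2.$$
Cauchy's inequality gives $|\sum_{j\ge1}z_j\kappa_{p^j}|^2\le\sum_{j\ge1}B_{p^j}|z_j|^2$. So the positive semidefinite matrix $(\kappa_{p^i}\kappa_{p^j})_{i,j\ge0}$ increases, as a quadratic form, when its block $i,j\ge1$ is replaced by $\mathrm{diag}(B_{p^j})$. Take the tensor product over $p$ and extend $B$ multiplicatively. For every integer $n$ we find
$$E_R(n)^2\le\sum_{\substack{d,q_1,q_2\\ \text{pairwise coprime}}}B_d(n)\,\kappa_{q_1q_2}(n)\,V\Big(\frac{dq_1}R\Big)V\Big(\frac{dq_2}R\Big).\tag{3.5}$$

Let $d^\flat$ be the largest integer whose square divides $d$, so that $\sum_{d\le4R}d^\flat/d\ll R^\varepsilon$. Expanding $\rho$ in terms of $\kappa$ gives $B_d=\sum_{f\mid d}b(d,f)\kappa_f$, with $b(d,f)\ll d^\flat d^\varepsilon$ independent of $n$. Thus (3.5) is a linear combination of the functions $\kappa_c(n)$ with $c=fq_1q_2$.

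*Summation over $n$.* Choose an even $W\ge0$ with $W\ge1$ on $[-1,1]$ and $\hat W\in C_c^\infty$. By (2.1) and Poisson summation,
$$\sum_nW(n/N)\kappa_c(n)=\frac Nc\sum_{k\in\mathbb Z}S(k^2,\sigma;c)\,\hat W(kN/c).$$
The term $k=0$ is $O(N/c)$. Its total contribution is $\ll NR^\varepsilon\sum_{d\le4R}d^\flat\ll NR^{1+\varepsilon}$.

For the other terms fix $d$ and $f$, and put $P=4R/d$ and $C=fR^2/d^2$. Divide the range of $|k|$ smoothly into dyadic pieces of size $K$. Then $1\le K\ll C/N\le P$.

Detect the condition $(q_2,dq_1)=1$ by summing $\mu(m)$ over the common divisors $m$ of $q_2$ and $dq_1$. For fixed $q_1$ and $m$, the modulus $c\asymp C$ now runs with a smooth weight over all multiples of $q=fq_1m$. There are $O(PN^\varepsilon)$ pairs $(q_1,m)$, and each $q$ arises $O(N^\varepsilon)$ times. We may therefore apply Lemma 1 to $O(N^\varepsilon)$ sets $\mathcal Q$. Its bound increases with $K$. Apart from the factor $b(d,f)N^\varepsilon$, the contribution is
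$$\ll N^{1/2}PC^{1/2}\Big(\frac{CN}{P^3}\Big)^\theta\ll N^{1/2}R^2\,\frac{f^{1/2}}{d^2}\Big(\frac{fdN}R\Big)^\theta\le\frac{N^{1/2}R^2}d\Big(\frac NR\Big)^\theta,$$
since $f\le d$ and $\theta\le1/4$. Summing over $f$ and $d$ proves (3.4). ∎

## 4: Results

**Theorem 1.** *Let $0<\delta\le1/10$, and let $\phi$ be smooth and supported in $[-1,1]$. Uniformly for $U\ge4$ with $e^{U/2}\le T^{135/103-\delta}$, and for all signs $\sigma,\sigma'$,*
$$\frac1{T^2}\int\phi(u-U)Z_\sigma(u)\overline{Z_{\sigma'}(u)}\,du=\int\phi(u-U)F_{\sigma\sigma'}\Big(\frac{e^{u/2}}T\Big)du+O(T^{-\delta/3}).$$
*The constant depends only on $w$, $\delta$ and $\|\phi\|_{C^2}$. The exponent $135/103$ can be replaced by $4/3$ on Selberg's eigenvalue conjecture, and by $3/2$ on the Lindelöf hypothesis for quadratic characters.*

For the next two statements, assume that $w$ has no zero in $[1,2]$.

**Theorem 2.** *As $H\to\infty$,*
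$$F_{++}(H)\asymp1,\qquad0\le F_{--}(H)\ll1,\qquad F_{+-}(H)\ll(\log H)^{-1/32}.$$

The first two estimates are essentially those of [7]. The third concerns two different Kloosterman sums to the same modulus.

Let $f$ be real and even with $\hat f\in C_c^\infty(-1,1)$. Define
$$\mathcal N_\sigma(\tau)=\sum_ja_j(\sigma)f(L(t_j-\tau))-\frac{1+\sigma}{12L}\tau\hat f(0),\qquad\Sigma_{\sigma\sigma'}=\frac1T\int w(\tau/T)^2\mathcal N_\sigma\mathcal N_{\sigma'}\,d\tau.$$
Then $\Sigma_{++}$ is the smoothed number variance of the modular domain. The Neumann and Dirichlet variances are
$$\Sigma_{\rm Neu},\ \Sigma_{\rm Dir}=\tfrac14(\Sigma_{++}+\Sigma_{--})\pm\tfrac12\Sigma_{+-}.$$

**Corollary.** *Let $\pi L=c\log T$ with fixed $1<c<135/103$. For some $\delta'>0$,*
$$\Sigma_{\sigma\sigma'}=\frac{2T}L\int_0^1\hat f(v)^2F_{\sigma\sigma'}\Big(\frac{e^{\pi Lv}}T\Big)dv+O(T^{1-\delta'}).\tag{4.1}$$
*If $\hat f$ is not identically zero on $(1/c,1)$, then*
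$$\Sigma_{++}\asymp\Sigma_{\rm Neu}\asymp\Sigma_{\rm Dir}\asymp\frac TL,\qquad\frac{\Sigma_{\rm Neu}}{\Sigma_{\rm Dir}}=1+O\big((\log T)^{-1/32}\big).$$

In this normalization the results of [6, 7] concern $\Sigma_{++}$ with $c\le122/121$.

## 5: Form Factor of the Energy Levels

We prove Theorem 1. Write $N=e^{U/2}$, $H=N/T$ and $x=e^{u/2}\asymp N$. We assume
$$H\le T^{1/(3+2\theta)-\delta},$$
or $H\le T^{1/2-\delta}$ on the Lindelöf hypothesis. For $\theta=7/64$ we have $1/(3+2\theta)=32/103$.

Let $\chi$ be a smooth even function, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. In (2.2) take
$$g(\pm v)=\frac T{2\pi}\,\hat w\Big(\frac{T(v-u)}{2\pi}\Big)\chi(v-u)\qquad(v>0).$$
For $r>0$ and any $A$ we have $h(r)=w(r/T)e^{iru}+O(T^{-A}(1+r)^{-A})$. All moments of $\hat w$ vanish, so $h(i/2)\ll NT^{-A}$. Also $\int|g|\ll1$. Thus $Z_\sigma(u)$ equals the two sums on the right of (2.2), up to $O(1)$.

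Suppose first that $N\le T^{9/10}$. In each sum the arguments of $g$ are $\gg1/N$ apart. The mean square of $Z_\sigma/T$ is therefore $\ll N^{1+\varepsilon}/T$. By (2.4), both sides in Theorem 1 are absorbed by the error term.

Now let $N>T^{9/10}$. The sum over prime powers is $\ll T^{1/10}\log T$. In the sum over $n$, the terms with $|n-x|>HT^\varepsilon$ are negligible. For the others,
$$T(\ell(n)-u)=2T(n-x)/x+O(T^{-4/5}).$$
Since $H\le T^{1/2}$, we conclude that
$$\frac{Z_\sigma(u)}T=\mathcal A[\alpha](x)+O(T^{-1/4}),\qquad\mathcal A[a](x)=\frac1\pi\sum_na(n)\,\hat w\Big(\frac{T(n-x)}{\pi x}\Big).\tag{5.1}$$

Choose $Q=T^{1-\delta}$. The absolute value of the kernel in (5.1) has sum $O(1+H)$ over $n$ and integral $O(H/N)$ over $u$. By Cauchy's inequality and the Proposition,
$$\int_{U-1}^{U+1}|\mathcal A[\alpha-\alpha_Q]|^2du\ll T^\varepsilon H(1+H)\Big(\frac1Q+N^{-1/2}\Big(\frac NQ\Big)^\theta\Big)\ll T^{-\delta+\varepsilon}.\tag{5.2}$$
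Indeed, the middle expression increases with $H$. For $H\ge1$ its two terms are of the orders $H^2/Q\le T^{-\delta}$ and $H^{3/2+\theta}T^{-1/2+\delta\theta}\le T^{-3\delta/2}$. On the Lindelöf hypothesis the second is absent.

Poisson summation gives exactly
$$\mathcal A[\alpha_Q](x)=\frac xT\sum_{\eta>0}\beta_Q(\eta)\,w(\pi\eta x/T)\,e(\eta x),$$
in which $\eta\asymp1/H$. Multiply this by the conjugate expression for $\sigma'$ and integrate against $\phi(u-U)$.

The terms $\eta=\eta'$ give the main term of Theorem 1 with $\beta_Q$ in place of $\beta$. By (3.1), restoring $\beta$ costs
$$\ll H\sum_qq^{-2+\varepsilon}\min(1,q/Q)\ll HQ^{-1+\varepsilon}.$$

For $\eta\ne\eta'$, two integrations by parts in $x$ bound the integral by $O(H^2(1+N|\eta-\eta'|)^{-2})$. Let the denominators lie in $[R,2R)$ and $[R',2R')$, where by symmetry $R\le R'\le2Q$. There are $O(R^2/H)$ choices of $\eta$. All the fractions involved are spaced at least $1/(4R'^2)$ apart, so
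$$\sum_{\eta'\ne\eta}(1+N|\eta-\eta'|)^{-2}\ll R'^2/N.$$
This block contributes
$$\ll H^2(RR')^{-3/2+\varepsilon}\,\frac{R^2}H\,\frac{R'^2}N\ll\frac{Q^{1+\varepsilon}}T\ll T^{-\delta+\varepsilon}.$$

The asserted formula therefore holds for $\mathcal A[\alpha_Q]$ with error $O(T^{-\delta+\varepsilon})$. In particular, by (2.4), the mean square of $\mathcal A[\alpha_Q]$ is $O(T^\varepsilon)$. By (5.1), (5.2) and Cauchy's inequality, passing to $Z_\sigma/T$ costs $O(T^{-\delta/2+\varepsilon})$. ∎

## 6: Billiards and the Number Variance

Put $\Phi_{\sigma\sigma'}(k;q)=|S(k,\sigma k;q)S(k,\sigma'k;q)|/q$. The following lemma is proved in Appendix C.

**Lemma 2.** *Uniformly for $k\ge1$ and $y\ge2$,*
$$\sum_{q\le y,\ (q,k)=1}\Phi_{\sigma\sigma}(k;q)\ll y,\qquad\sum_{q\le y,\ (q,k)=1}\Phi_{+-}(k;q)\ll y(\log y)^{-1/32}.$$

*Proof of Theorem 2.* The upper bounds follow from Lemma 2 and
$$F_{\sigma\sigma'}(H)\ll H^2\sum_{k\ge1}(kH)^{-3}\sum_{q\ll kH,\ (q,k)=1}\Phi_{\sigma\sigma'}(k;q).$$
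For the lower bound keep only the terms $\eta=1/q$ with $\pi H/2<q\le\pi H$. Then use the theorem of Jiang and Lau [7, §3] that $\sum_{y/2<q\le y}S(1,1;q)^2/q\gg y$ for large $y$. This is the only use of [7] in our proofs. ∎

*Proof of the Corollary.* Write $f(Lr)=k_0(r)+k_1(r)$ with $\hat k_0(\xi)=L^{-1}\hat f(\xi/L)\chi(\xi/2)$. By (2.3), $k_0$ accounts for the subtracted mean, up to $O(\log T)$.

We have $k_1(r)\ll(1+|r|)^{-A}$ and $w(\tau/T)-w(t_j/T)\ll|\tau-t_j|/T$. Hence
$$w(\tau/T)\mathcal N_\sigma(\tau)=\sum_ja_j(\sigma)w(t_j/T)k_1(t_j-\tau)+\mathcal E(\tau),\qquad\int|\mathcal E|^2\ll T\log^2T.$$
By Plancherel's theorem, the inner product of two such sums over $j$ is
$$2\Re\int_1^L\hat k_1(\xi)^2Z_\sigma(2\pi\xi)\overline{Z_{\sigma'}(2\pi\xi)}\,d\xi.$$
Apply Theorem 1 through a smooth partition of unity at unit scale, with $\delta<135/103-c$. The range $\xi\le2$ may be restored by (2.4), and $\mathcal E$ is handled by Cauchy's inequality. This gives (4.1).

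In that integral the range $v\le1/c+O(1/L)$ contributes $O(1/L)$, by (2.4). Theorem 2 applies to the rest. It gives $\Sigma_{++}\asymp T/L$, $\Sigma_{--}\ll T/L$ and $\Sigma_{+-}\ll TL^{-1-1/32}$, from which the remaining statements follow. ∎

## 7: Concluding Remarks

The proof of Theorem 1 has three steps.

- The trace formula turns the form factor into a variance of the multiplicities over intervals of $N/T$ traces.
- Frequencies with denominator below $T^{1-\delta}$ are well separated, and they produce the formula of [1].
- The remaining frequencies are small in mean square. The bound (3.3) alone would reach $N\le T^{6/5-\delta}$, and Lemma 1 gives the rest of the range.

Several assertions of [1] remain unproved. By Theorem 1, the exact Poisson height in our range depends only on the limit of local averages of $F_{++}$. This calls for an asymptotic second moment of Kloosterman sums over the moduli, of the kind conjectured in [6].

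The decay of $F_{+-}$ shows that the two billiards have the same form factor asymptotically. Absence of correlation between them is the different statement $F_{++}-F_{--}\to0$, which we do not prove.

Finally, the scale of the mean level spacing corresponds to $\log N\asymp T$, far beyond these methods.

## Appendix A

We prove Lemma 1. Averaging over the level, and sharing the effect of small eigenvalues between two factors, are ideas of Deshouillers and Iwaniec [17]. We work directly on the group, in the spirit of [18].

Use the coordinates
$$g=\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}1/y&0\\z&y\end{pmatrix}$$
on $G=SL_2(\mathbb R)$, with Haar measure $dx\,dy\,dz$. Left multiplication by $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $c\neq0$ sends $(x,y,z)$ to
$$\Big(\frac ac-\frac1{cr},\ ry,\ rz+\frac cy\Big),\qquad r=cx+d.$$

Take $\Psi\in C_c^\infty(\mathbb R\times(0,\infty))$ and a finite sequence $(a_m)_{m\ne0}$. Let $\mathcal P[\Psi,a]$ be the sum of the left translates of $\Psi(z,y)\sum a_me(mx)$ over $\Gamma_0(q)$, modulo its upper unipotent subgroup. It is smooth, compactly supported and of mean zero on $\Gamma_0(q)\backslash G$. Unfolding gives
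$$\begin{aligned}\langle\mathcal P[\Psi,a],\mathcal P[\Psi',a']\rangle={}&\langle\Psi,\Psi'\rangle\sum_ma_m\overline{a'_m}+\sum_{\substack{c\ne0\\q\mid c}}\sum_{m,m'}a_m\overline{a'_{m'}}\,\frac{S(m,m';|c|)}{|c|}\\&\times\iiint\Psi\Big(rz+\frac cy,ry\Big)\overline{\Psi'(z,y)}\,e\Big(-\frac{m/r+m'r}c\Big)dr\,dy\,dz.\end{aligned}\tag{A.1}$$

Let $R_\lambda$ be right translation by $\mathrm{diag}(\lambda^{-1},\lambda)$, which replaces $\Psi(z,y)$ by $\Psi(z/\lambda,\lambda y)$. Right rotations are generated by $\mathcal D=z\partial_y-y\partial_z+y^{-2}\partial_x$. Put $\|\mathcal P\|_*=\|\mathcal P\|+\|\mathcal D\mathcal P\|$. The standard bound for matrix coefficients [16, §9.1] states that, for functions of mean zero and $\lambda\gg1$,
$$\langle R_\lambda\mathcal P_1,\mathcal P_2\rangle\ll\lambda^{-1+2\theta+\varepsilon}\|\mathcal P_1\|_*\|\mathcal P_2\|_*.\tag{A.2}$$
It holds in each irreducible representation that occurs, so the constant is independent of $q$.

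Set
$$C_1=P^2,\qquad C_2=PK,\qquad\lambda=C/\sqrt{C_1C_2}\gg1.$$
Let $\mathcal P_i$ be formed from $\psi_i(z/\sqrt{C_i},y/\sqrt{C_i})$. For $\mathcal P_1$ use the single frequency $m=\sigma$. For $\mathcal P_2$ use the frequencies $k^2$ with coefficients $b(k/K)$, where $b\in C_c^\infty(0,\infty)$.

*The inner product.* Apply (A.1) to $\langle R_\lambda\mathcal P_1,\mathcal P_2\rangle$. The first term is $O(C_1C_2/C)$, by the size of the intersection of the supports. Put
$$v=\frac cC,\qquad\xi=\frac kK,\qquad(z,y)=\sqrt{C_2}\,(z_2,y_2),\qquad r=\frac{C_1y_1}{Cy_2},$$
and define $z_1$ by $v=y_2z_1-\lambda^{-2}y_1z_2$. The triple integral becomes
$$\frac{C_1C_2}C\iiint\psi_1(z_1,y_1)\overline{\psi_2(z_2,y_2)}\,e(-\vartheta)\,\frac{dy_1\,dy_2\,dz_2}{y_2},\qquad\vartheta=\frac{\sigma y_2}{C_1vy_1}+\frac{K^2}{\lambda^2C_2}\frac{\xi^2y_1}{vy_2}.$$

Fix $\omega\in C_c^\infty(1,2)$ of integral $1$. Suppose the product $\psi_1\overline{\psi_2b}$ is replaced by
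$$y_2\,\omega(y_1)\omega(y_2)\omega(z_2)\,\Omega_q(v,\xi)\,e(\vartheta).$$
Then the sum over $c$ and $k$ is exactly $C_1C_2/C$ times the inner sum of Lemma 1.

As a function of $(z_1,y_1,z_2,y_2,\xi)$, this replacement has support in a fixed compact set. Its derivatives are bounded because $K^2\ll C_2$. Its Fourier series, multiplied by fixed cutoffs, expresses it as a rapidly convergent sum of products $\psi_1\overline{\psi_2b}$ in which only the coefficients depend on $q$. All estimates below depend on finitely many derivatives of these factors, so it suffices to treat one product. By (A.2) we must bound
$$P+\lambda^{2\theta+\varepsilon}\Big(\sum_{q\in\mathcal Q}\frac{\|\mathcal P_1\|_*^2}{C_1}\Big)^{1/2}\Big(\sum_{q\in\mathcal Q}\frac{\|\mathcal P_2\|_*^2}{C_2}\Big)^{1/2}.\tag{A.3}$$

*The norms.* The frequencies of $\mathcal P_i$ are $O(C_i)$, so $\mathcal D\mathcal P_i$ is a sum of two series of the same type. It is thus enough to estimate $\|\mathcal P_i\|^2$ by (A.1). There the integral over $y$ and $z$ equals $C_i\,j(c/C_i,r)$ with $j\in C_c^\infty(\mathbb R\times(0,\infty))$.

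Each $c$ is divisible by $O(C^\varepsilon)$ elements of $\mathcal Q$. Weil's bound therefore gives
$$\sum_{q\in\mathcal Q}\|\mathcal P_1\|^2/C_1\ll P+C^\varepsilon C_1^{1/2}\ll C^\varepsilon P.$$

For $\mathcal P_2$ we may replace $\Gamma_0(q)$ by $\Gamma_0(32q)$. By Cauchy's inequality this costs at most the index, which is at most $48$. Negative $c$ are treated by conjugation. Thus we need to bound
$$PK+C^\varepsilon\sum_{0<c\ll C_2,\ 32\mid c}\frac{|\mathcal S(c)|}c,$$
where
$$\mathcal S(c)=\sum_{k_1,k_2}b\Big(\frac{k_1}K\Big)\overline{b\Big(\frac{k_2}K\Big)}S(k_1^2,k_2^2;c)\int j\Big(\frac c{C_2},r\Big)e\Big(-\frac{k_1^2/r+k_2^2r}c\Big)dr.$$
Appendix B shows that the sum over $c$ is $\ll C^\varepsilon C_2=C^\varepsilon PK$. So (A.3) is $\ll C^\varepsilon\lambda^{2\theta}PK^{1/2}$, which proves Lemma 1. ∎

## Appendix B

We estimate $\mathcal S(c)$, starting with a device of Iwaniec and Michel [19]. Write $k_i=K\xi_i$ and $s=\xi_2\sqrt r-\xi_1/\sqrt r$, so that
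$$k_1^2/r+k_2^2r=2k_1k_2+K^2s^2.$$
With $s$ as the variable of integration, the factor $e(-K^2s^2/c)$ no longer depends on $\xi_1,\xi_2$. Hence
$$\mathcal S(c)=\sum_{k_1,k_2}J\Big(\frac{k_1}K,\frac{k_2}K\Big)\sum_{\substack{a\bmod c\\(a,c)=1}}e\Big(\frac{\bar a(ak_1-k_2)^2}c\Big),$$
where $J$ has fixed compact support and derivatives bounded uniformly in $c$. Poisson summation modulo $c$, with $k_2=ak_1+m$, gives
$$\mathcal S(c)=\frac{K^2}c\sum_{h_1,h_2}\hat J\Big(\frac{h_1K}c,\frac{h_2K}c\Big)\sum_{\substack{(a,c)=1\\h_1+ah_2\equiv0\,(c)}}\ \sum_{m\bmod c}e\Big(\frac{\bar am^2+h_2m}c\Big).$$

The Gauss sum vanishes for odd $h_2$. For even $h_2$ it equals
$$\sqrt c\,\big(\chi_c(a)+i\chi_{-c}(a)\big)\,e\big(-ah_2^2/4c\big),\qquad\chi_{\pm c}=\Big(\frac{\pm c}{\cdot}\Big).$$
Since $32\mid c$, both characters have conductor dividing $c/4$. If $h_2\equiv2\pmod4$, the terms $a$ and $a+c/2$ cancel.

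We may therefore write $h_i=4dl_i$, where $d\mid c/4$ and $l_1l_2$ is coprime to $c_d=c/4d$. The congruence becomes $a\equiv-l_1\bar l_2\pmod{c_d}$, and the exponential becomes $e(h_1h_2/4c)$. The sum of $\chi_{\pm c}(a)$ over this class vanishes unless $\chi_{\pm c}$ is induced by a character $\psi$ modulo $c_d$. In that case it is $\psi(-l_1l_2)\varphi(c)/\varphi(c_d)$, and $\varphi(c)/\varphi(c_d)\le4d$. Consequently
$$\mathcal S(c)\ll\frac{K^2}{\sqrt c}\sum_{\pm,\,d}d\,\Big|\sum_{l_1,l_2\in\mathbb Z}\psi(l_1l_2)\,\Theta\Big(\frac{l_1}M,\frac{l_2}M\Big)\Big|,\tag{B.1}$$
where $M=c_d/K$ and $\Theta(x_1,x_2)=e(cx_1x_2/4K^2)\hat J(x_1,x_2)$.

A principal $\psi$ occurs only when $c$ is a square. The inner sum is then $O(1+M^2)$, and these terms contribute $\ll c^\varepsilon(K^2c^{1/2}+c^{3/2})$. Dividing by $c$ and summing over squares $c\ll C_2$ gives $O(C^\varepsilon C_2)$.

For nonprincipal $\psi$, treat each quadrant separately. If $\Theta^*$ is the double Mellin transform on that quadrant, its part of the inner sum is
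$$\pm\frac M{4\pi^2}\iint\Theta^*(\tfrac12+it_1,\tfrac12+it_2)\,M^{i(t_1+t_2)}L(\tfrac12+it_1,\psi)L(\tfrac12+it_2,\psi)\,dt_1dt_2.$$
Put $Y=1+c/K^2$. Integration by parts allows us to restrict to $|t_1|,|t_2|\le YC^\varepsilon$ with negligible error.

The kernel $\Theta$ defines an operator on $L^2$ of norm $O(Y^{-1/2})$. Indeed, its Hilbert–Schmidt norm is $O(1)$. It is also an absolutely convergent average of modulations of the Fourier kernel $e(cx_1x_2/4K^2)$, whose norm is $2K/\sqrt c$. By Plancherel's theorem for the Mellin transform, the same bound holds for the kernel $\Theta^*$.

Write $\pm c=Dm^2$ with $D$ fundamental. Since $dM=c/4K$, the nonprincipal part of (B.1) is
$$\ll C^\varepsilon K\sqrt c\;Y^{-1/2}\sum_\pm\int_{|t|\le YC^\varepsilon}|L(\tfrac12+it,\chi_D)|^2dt.$$
Divide by $c$ and sum over $X\le c<2X$, applying (2.6) for each $m$. The result is
$$\ll C^\varepsilon K\sqrt{X(1+X/K^2)}\ll C^\varepsilon C_2,$$
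because $X\ll C_2$ and $K^2\ll C_2$. Summing over dyadic $X$ completes the estimate. ∎

## Appendix C

We prove Lemma 2 by Shiu's method [20], which is adapted to single Kloosterman sums in [7]. Each $\Phi=\Phi_{\sigma\sigma'}$ satisfies $\Phi(k;p^j)\le32$ for $p\nmid k$. For coprime $a,b$ it satisfies
$$\Phi(k;ab)=\Phi(k\bar b;a)\,\Phi(k\bar a;b).$$
Its mean $\overline\Phi(q)$ over the reduced classes is therefore multiplicative. We first show that
$$\sum_{q\le y,\ (q,k)=1}\Phi(k;q)\ll\frac y{\log y}\,\Pi,\qquad\Pi=\exp\sum_{p\le y}\frac{\overline\Phi(p)}p.\tag{C.1}$$

Let $y$ be large and $z=y^{1/10}$. Discard the $q\le z$. Discard also those $q$ with a divisor above $z^{1/2}$ that is a proper prime power or is composed of primes at most $\log^2y$. By Rankin's trick we have discarded $O(y^{1-1/100})$ integers. This is harmless because $\Phi\ll y^\varepsilon$.

Order the prime powers exactly dividing a remaining $q$ by increasing prime. Write $q=ab$, where $a$ is the longest initial product not exceeding $z$, and let $p$ be the least prime factor of $b$. If $p>z^{1/2}$, put $r=1$. Otherwise $a>z^{1/2}$, and $z^{1/(r+1)}<p\le z^{1/r}$ for some $2\le r\le\log z/(2\log\log y)$.

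In both cases $\Phi(k;q)\le32^{10(r+1)}\Phi(k\bar b;a)$. By the upper bound sieve, each reduced class modulo $a$ contains $O(ry/(a\varphi(a)\log y))$ admissible $b$. The integers with a given $r$ thus contribute
$$\ll r\,32^{10r}\frac y{\log y}\sum_a\frac{\overline\Phi(a)}a.$$
For $r=1$ the last sum is $O(\Pi)$. For $r\ge2$, insert the factor $(a/z^{1/2})^s\ge1$ with $s=100r/\log z\le1/4$. All primes dividing $a$ are at most $z^{1/r}$, and $\sum_{p\le z^{1/r}}(p^s-1)/p\ll1$. So the sum is $O(e^{-50r}\Pi)$. Since $32^{10}<e^{35}$, summing over $r$ proves (C.1).

It remains to estimate $\overline\Phi(p)$ for odd $p$. The congruence $x+\sigma\bar x\equiv x'+\sigma\bar x'$ has $2p+O(1)$ solutions. Hence $\sum_{k\ne0}S(k,\sigma k;p)^2=p^2+O(p)$, and $\overline\Phi_{\sigma\sigma}(p)=1+O(1/p)$. This proves the first bound of Lemma 2. By Cauchy's inequality it also gives $\overline\Phi_{+-}(p)\le1+O(1/p)$.

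Now let $p\equiv3\pmod4$, so that the classes $\pm k^2$ cover $\mathbb F_p^\times$. Then $\overline\Phi_{+-}(p)$ is the mean of $|X_+X_-|$ over $b\in\mathbb F_p^\times$, where $X_\pm=S(1,\pm b;p)/\sqrt p$. The mean of $X_\pm^2$ is $1+O(1/p)$.

The sum $\sum_{a,b\bmod p}S(a,b;p)^2S(a,\pm b;p)^2$ is $p^2$ times the number of solutions of
$$x_1+x_2+x_3+x_4=0,\qquad\bar x_1+\bar x_2\pm(\bar x_3+\bar x_4)=0.$$
There are $(p-1)^2$ solutions with $x_1+x_2=0$. Up to scaling, the others correspond to the points of $x'(1-x')=\pm x(1-x)$, with $O(1)$ exceptions. This curve is a pair of lines for the upper sign and a smooth conic for the lower sign. Removing the terms with $ab=0$, we find that $X_\pm^4$ has mean $2+O(1/p)$ and $X_+^2X_-^2$ has mean $1+O(1/p)$.

Since $|X_\pm|\le2$,
$$|X_+X_-|\le\tfrac12(X_+^2+X_-^2)-\tfrac1{32}(X_+^2-X_-^2)^2.$$
Thus $\overline\Phi_{+-}(p)\le15/16+O(1/p)$ for $p\equiv3\pmod4$. Mertens' theorem modulo $4$ gives $\Pi\ll(\log y)^{31/32}$, and the second bound follows. ∎
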